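\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\Q{{\mathcal Q}}
\def\SS{{\mathcal S}}
\def\W{{\mathcal W}}
\def\D{{\mathcal D}}
\def\V{{\mathcal V}}
\def\It{{\widetilde I}}
\def\dist{{\mathrm{dist}}}
\def\Cov{{\mathrm{Cov}}}
\def\Ent{{\mathrm{Ent}}}

\title[Convergence of independent projections]{Convergence of independent projections without concavity: A {\L}ojasiewicz inequality and the sharp confinement condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

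\begin{document}

\begin{abstract}
Does the gradient flow for mean field variational inference converge when the target $e^f$ is not log-concave? For this flow, known as the \emph{independent projection}, Lacker proved convergence along subsequences when $\nabla f$ is Lipschitz and dissipative. We prove that the whole trajectory converges, with no concavity, analyticity, or nondegeneracy assumption. Dissipativity can moreover be weakened to $\bm x\cdot\nabla f(\bm x)/|\bm x|\to-\infty$, and this is sharp: for every $K$ there is a smooth $f$ with $\limsup \bm x\cdot\nabla f(\bm x)/|\bm x|\le -K$ and a trajectory which does not converge. In the dissipative case the rate is always at least polynomial, no single exponent works for all $f$, and the rate is exponential for every concave $f$. The main tool is a {\L}ojasiewicz inequality which holds although $f$ is not analytic. It also yields convergence for nonconvex granular media equations on $\R^d$ and for the coordinate ascent algorithm.
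\end{abstract}

\maketitle

\section{Introduction}

Let $d$ and $n$ be positive integers, set $N=dn$, and write points of $\R^N$ as $\bm x=(x^1,\ldots,x^n)$ with $x^i\in\R^d$. Throughout the paper, $f:\R^N\to\R$ has an $L$-Lipschitz gradient, and $\rho_*\propto e^f$ is a probability density. The \emph{independent projection} of the Langevin dynamics for $\rho_*$ is the McKean-Vlasov equation
\begin{equation}\label{SDE}
dX^i_t=\E[\nabla_if(\bm X_t)\,|\,X^i_t]\,dt+\sqrt2\,dB^i_t,\quad i=1,\ldots,n,\qquad \mu_t=\mathrm{Law}(\bm X_t),
\end{equation}
started from a product measure $\mu_0$ with finite second moment. It has a unique strong solution, whose coordinates are independent \cite[Proposition 4.1]{Lacker}. Lacker \cite{Lacker} identified $(\mu_t)$ as the Wasserstein gradient flow of the relative entropy $H(\cdot\,|\,\rho_*)$ on the set of product measures. The critical points of this constrained problem are the solutions of the \emph{mean field equations}
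\begin{equation}\label{MF}
\mu^i(dx^i)\propto\exp\big(\E_\mu[f(\bm X)\,|\,X^i=x^i]\big)dx^i,\qquad i=1,\ldots,n.
\end{equation}
Under the dissipativity condition
\begin{equation}\label{D}
\bm x\cdot\nabla f(\bm x)\le c_1-c_2|\bm x|^2\quad\text{for all }\bm x,\ \text{ for some }c_1\in\R,\ c_2>0,\tag{D}
\end{equation}
it is shown in \cite[Theorem 2.4]{Lacker} that every sequence of times tending to infinity has a subsequence along which $\mu_t$ converges to a solution of \eqref{MF}. Convergence of the whole trajectory is obtained there for strictly concave $f$, and a rate for strongly concave $f$.

The gap between the two kinds of convergence is a real one. Solutions of \eqref{MF} can form a continuum, for instance when a rotational symmetry is broken. Even in the plane, a bounded gradient trajectory of a $C^\infty$ function may spiral forever toward a circle of critical points \cite{AMA}.

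\begin{example}\label{ex:MV}
Let $n=2$ and $f(x,y)=U(x)+U(y)+V(x,y)$ with $V$ symmetric. For iid initial positions, \eqref{SDE} is solved by two independent copies of
\begin{equation}\label{MV}
dY_t=\Big(\nabla U(Y_t)+\int\nabla_1V(Y_t,y)\,\overline\mu_t(dy)\Big)dt+\sqrt2\,dB_t,\qquad\overline\mu_t=\mathrm{Law}(Y_t).
\end{equation}
Thus the convergence question for \eqref{SDE} contains the one for the granular media equation.
\end{example}

This paper makes three main points.

\subsection{Convergence without concavity}
The trajectory $(\mu_t)$ always converges under \eqref{D}. The classical tool for results of this kind is the {\L}ojasiewicz gradient inequality, which requires an analytic energy. The analyticity that we need turns out to be automatic. If a product measure is perturbed by an exponential tilt, then its entropy relative to $\rho_*$ is an analytic function of the tilt, however rough $f$ may be.

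\subsection{The sharp confinement condition}
Condition \eqref{D} can be replaced by
\begin{equation}\label{C}
\lim_{|\bm x|\to\infty}\frac{\bm x\cdot\nabla f(\bm x)}{|\bm x|}=-\infty,\tag{C}
\end{equation}
but not by any finite upper bound on the limit superior. In particular, the condition $\bm x\cdot\nabla f(\bm x)\le c_1-c_2|\bm x|^\alpha$, with $\alpha>0$, guarantees convergence in all dimensions if and only if $\alpha>1$.

\subsection{Rates}
Under \eqref{D}, a variant of the projected log-Sobolev inequality of \cite{Lacker} holds for every $f$, with an exponent that depends on $f$. It gives polynomial rates in general and exponential rates at nondegenerate limits.

\section{Main results}

We first fix notation. Let $\Q$ be the set of product measures $\mu=\mu^1\otimes\cdots\otimes\mu^n$ on $\R^N$ with finite second moment, and let $\W_r$ be the $r$-Wasserstein distance. Measures are identified with their densities, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The vector $\bm y$ with its $i$th block replaced by $x^i$ is written $(x^i,\bm y^{-i})$. For $\mu\in\Q$ set
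\[
F(\mu)=H(\mu\,|\,\rho_*),\qquad f_\mu(\bm x)=\sum_{i=1}^n\int\big(f(x^i,\bm y^{-i})-f(0,\bm y^{-i})\big)\,\mu(d\bm y).
\]
The drift in \eqref{SDE} is then $\nabla f_{\mu_t}(\bm X_t)$. The \emph{projected Fisher information} of \cite{Lacker} is
\[
\It(\mu)=\int|\nabla\log\mu-\nabla f_\mu|^2\,d\mu,
\]
with $\It(\mu)=\infty$ unless $\sqrt\mu\in H^1(\R^N)$. Let $\SS\subset\Q$ be the set of solutions of \eqref{MF}, and let $\Lambda=F(\SS)$ be the set of critical values. Unless stated otherwise, $\mu_t$ is the law in \eqref{SDE}, and $\mu_0\in\Q$ is arbitrary.

\subsection{Convergence and its threshold}

\begin{theorem}\label{th:main}
Assume \eqref{C}. Then $\Lambda$ is finite. For every $\mu_0\in\Q$ there exists $\mu_*\in\SS$ such that, as $t\to\infty$,
\[
\W_2(\mu_t,\mu_*)\to0,\qquad H(\mu_t\,|\,\mu_*)\to0,\qquad F(\mu_t)\to F(\mu_*).
\]
If $\mu_0$ has a finite moment of some order $r>2$, then $\W_2(\mu_t,\mu_*)=O(t^{-\gamma})$ for some $\gamma>0$.
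\end{theorem}

Example \ref{ex:MV} gives the following at once.

\begin{corollary}\label{co:MV}
Let $U$ and $V$ have Lipschitz gradients, with $V$ symmetric, and suppose that $U(x)+U(y)+V(x,y)$ satisfies \eqref{C}. Then, from any initial law with finite second moment, the law $\overline\mu_t$ in \eqref{MV} converges to a stationary solution, in $\W_2$ and in relative entropy.
\end{corollary}

The hypothesis holds, for example, if $x\cdot\nabla U(x)/|x|\to-\infty$ and $\nabla V$ is bounded.

One would like to drop \eqref{C} altogether, since the Langevin dynamics itself converges whenever $e^f$ is integrable. This is impossible, and \eqref{C} marks the exact threshold among bounds on the radial drift.

\begin{theorem}\label{th:counter}
Let $d=2$, $n=5$, and $K>0$. There exist $f\in C^\infty(\R^N)$ with bounded Hessian and $c_1\in\R$ such that
\[
\bm x\cdot\nabla f(\bm x)\le c_1-K|\bm x|\quad\text{for all }\bm x,
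\]
together with $\mu_0\in\Q$ satisfying $F(\mu_0)<\infty$, for which $\mu_t$ has no weak limit as $t\to\infty$.
\end{theorem}

In this example, small amounts of mass sit in a sequence of ever more distant traps. Each of them pushes the rest of the system, very weakly but for a very long time, along a circle of equilibria.

\subsection{A projected {\L}ojasiewicz inequality and rates}

Call $\mu_*\in\SS$ \emph{nondegenerate} if the linearized mean field equations
\begin{equation}\label{lin}
v^i(x^i)=\sum_{j\ne i}\E_{\mu_*}[f(\bm X)v^j(X^j)\,|\,X^i=x^i]+\mathrm{const}_i,\qquad i=1,\ldots,n,
\end{equation}
have only the zero solution among Lipschitz functions with $\int v^i\,d\mu^i_*=0$.

\begin{theorem}\label{th:rates}
Assume \eqref{D}. There exist $p\in(1/2,1]$ and $C<\infty$ such that
\begin{equation}\label{PLI}
\dist(F(\mu),\Lambda)\le C\big(\It(\mu)^p+\It(\mu)\big)\qquad\text{for all }\mu\in\Q.
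\end{equation}
One can take $p=1$ if every element of $\SS$ is nondegenerate. Moreover, there exists $\gamma>0$, depending only on $f$, such that every trajectory and its limit $\mu_*$ satisfy
\[
\W_2(\mu_t,\mu_*)=O(t^{-\gamma}),\qquad H(\mu_t\,|\,\mu_*)=O(t^{-2\gamma}),\qquad F(\mu_t)-F(\mu_*)=O(t^{-1-2\gamma}).
\]
If $\mu_*$ is nondegenerate, then all three quantities decay exponentially.
\end{theorem}

The next corollary removes strict and strong concavity from \cite[Theorems 2.3 and 2.5]{Lacker}, at the price of a constant which is not explicit.

\begin{corollary}\label{co:concave}
Assume \eqref{D}, and let $f$ be $C^2$ and concave. Then $\SS$ consists of a single nondegenerate point $\mu_*$, which minimizes $F$ on $\Q$. For some $\kappa>0$, the projected log-Sobolev inequality
\[
F(\mu)-F(\mu_*)\le\frac1{2\kappa}\It(\mu),\qquad\mu\in\Q,
\]
holds, and every trajectory converges exponentially to $\mu_*$.
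\end{corollary}

In general the exponent $\gamma$ must depend on $f$, even in the lowest dimension.

\begin{proposition}\label{pr:slow}
Let $d=1$, $n=2$, and let $k\ge2$ be an integer. There exist a smooth $f$ satisfying \eqref{D} and $\mu_0\in\Q$ such that $\W_2(\mu_t,\mu_*)\ge ct^{-1/(2k-2)}$ for some $c>0$ and all large $t$.
\end{proposition}

\subsection{Coordinate ascent}

A sweep of coordinate ascent variational inference (CAVI) replaces $\mu^i$ by the right-hand side of \eqref{MF}, for $i=1,\ldots,n$ in turn, always using the most recent marginals.

\begin{theorem}\label{th:CAVI}
Assume \eqref{C}, and let $\mu_k$ be the result of $k$ sweeps of CAVI from any $\mu_0\in\Q$. There exist $\mu_*\in\SS$ and $\gamma>0$ such that $\W_2(\mu_k,\mu_*)+H(\mu_k\,|\,\mu_*)=O(k^{-\gamma})$.
\end{theorem}

\subsection{Related work}

The closest earlier result is due to Choi, Jeong, and Seo \cite{CJS}. They prove a {\L}ojasiewicz inequality, and convergence of bounded solutions, for the granular media equation on the torus with \emph{analytic} potentials. They also ask whether non-analytic potentials can produce bounded trajectories that fail to converge. Their proof parametrizes measures by transport maps, so that the potentials are composed with the unknown. Exponential tilts avoid this composition. Corollary \ref{co:MV} and Remark \ref{re:torus} show that no such trajectories exist for potentials with Lipschitz gradient, on $\R^d$ under \eqref{C} and on the torus. On the other hand, \cite{CJS} allows Coulomb singularities, which we do not treat.

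Other results on nonconvex granular media equations include convergence for polynomial interactions in a double well \cite{Tugaut}, an invariance principle \cite{CGWu}, and local rates \cite{MR}. For the independent projection, Wang \cite{Wang} proves exponential convergence for a class of pairwise interactions. Nguyen and Vu \cite{NV} bound the distance to a minimizer up to an error which measures the failure of strong concavity. Convergence of CAVI is known for log-concave targets \cite{AL,LZ} and under contraction or locality conditions \cite{BPY,CCP}.

Several ideas below are borrowed. The method goes back to {\L}ojasiewicz \cite{Loj} and Simon \cite{Simon}, and Lemma \ref{le:LS} is a variant of known abstract versions such as \cite{Chill}. It was applied to a free energy with a logarithmic entropy in \cite{FLP}, to asymptotically autonomous systems in \cite{HT}, and to discrete schemes in \cite{AB}. Monmarch\'e and Reygner \cite{MR} compare a measure with its local equilibrium in order to prove local functional inequalities for interactions parametrized by moments, and we follow them in making this comparison. We retain the Lipschitz assumption of \cite{Lacker}. Our exponents and constants come from compactness and from the finite-dimensional {\L}ojasiewicz theorem, so they are not explicit and may depend on $n$.

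\subsection{Outline}
Section \ref{se:prelim} collects basic estimates, and Section \ref{se:Loj} proves the underlying {\L}ojasiewicz inequality. Section \ref{se:rates} treats the dissipative case. Theorems \ref{th:main}, \ref{th:counter}, and \ref{th:CAVI} are proved in Sections \ref{se:main}, \ref{se:counter}, and \ref{se:CAVI}.

\section{Preliminaries}\label{se:prelim}

The letters $C,c$ denote positive constants which may change from line to line. We often use the entropy inequality $\int\varphi\,d\nu\le H(\nu\,|\,\sigma)+\log\int e^\varphi d\sigma$.

\subsection{Estimates without confinement}

\begin{lemma}\label{le:basic}
For $\mu,\nu\in\Q$, the function $\nabla f_\mu$ is $L$-Lipschitz, and
\[
\|\nabla f_\mu-\nabla f_\nu\|_\infty\le\sqrt nL\,\W_1(\mu,\nu),\qquad\Big|\int(f-f_\nu)\,d(\mu-\nu)\Big|\le\frac{nL}2\W_1^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
The first two claims follow from $\nabla_if_\mu(\bm x)=\int\nabla_if(x^i,\bm y^{-i})\mu(d\bm y)$. For the last, take independent pairs $(X^i,Y^i)$ which are optimal for $\W_1(\mu^i,\nu^i)$. Change $\bm Y$ into $\bm X$ one block at a time. The increment of $f$ at step $i$ differs from $f(X^i,\bm Y^{-i})-f(\bm Y)$ by at most $L|X^i-Y^i|\sum_{j<i}|X^j-Y^j|$. Also $\sum_i\E[f(X^i,\bm Y^{-i})-f(\bm Y)]=\int f_\nu\,d(\mu-\nu)$. Take expectations, and use independence and $\sum_i\W_1(\mu^i,\nu^i)\le\sqrt n\,\W_1(\mu,\nu)$.
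\end{proof}

We recall the standard entropy calculus for diffusions. Let $\bm b_t$ be a measurable drift which is Lipschitz in space uniformly in time, with $\bm b_t(0)$ locally bounded. Let $\nu_t$ be the law of a solution of $d\bm Y_t=\bm b_t(\bm Y_t)dt+\sqrt2\,d\bm B_t$ with $\E|\bm Y_0|^2<\infty$. Then $H(\nu_t\,|\,\rho_*)<\infty$ for $t>0$, because by Girsanov's theorem $\nu_t$ has finite entropy relative to the bounded density of $\bm Y_0+\sqrt2\bm B_t$. If $H(\nu_0\,|\,\rho_*)<\infty$, then $\int|\nabla\log\nu_t|^2d\nu_t$ is integrable on bounded time intervals \cite[Theorem 7.4.1]{BKRS}. In that case $H(\nu_t\,|\,\rho_*)$ is locally absolutely continuous, and with $\bm v_t=\bm b_t-\nabla\log\nu_t$ we have
\begin{equation}\label{chain}
\frac d{dt}H(\nu_t\,|\,\rho_*)=\int(\nabla\log\nu_t-\nabla f)\cdot\bm v_t\,d\nu_t,\qquad\W_2(\nu_s,\nu_t)\le\int_s^t\|\bm v_r\|_{L^2(\nu_r)}dr;
\end{equation}
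see \cite[Theorem 8.3.1 and Sections 10.1.2, 10.4]{AGS}. If $\nu_t\in\Q$ and the $i$th block of $\bm b_t$ depends only on $x^i$, then conditioning lets us replace $\nabla f$ by $\nabla f_{\nu_t}$ in \eqref{chain}. For the independent projection, this gives
\begin{equation}\label{diss}
F(\mu_t)=F(\mu_s)-\int_s^t\It(\mu_r)\,dr,\qquad\W_2(\mu_s,\mu_t)\le\int_s^t\It(\mu_r)^{1/2}dr,\qquad0<s<t.
\end{equation}
The value $s=0$ is allowed if $F(\mu_0)<\infty$.

The next lemma is a special case of the transport inequalities of \cite{BV}.

\begin{lemma}\label{le:transport}
If $\int e^{2|\bm x|}d\sigma\le A$, then $\W_1(\nu,\sigma)\le C_A\big(H(\nu\,|\,\sigma)^{1/2}+H(\nu\,|\,\sigma)\big)$ for all $\nu$.
\end{lemma}

\begin{proof}
If $\varphi$ is $1$-Lipschitz with $\int\varphi\,d\sigma=0$, then $\int e^{s\varphi}d\sigma\le1+C_As^2$ for $s\in[0,1]$. Hence $s\int\varphi\,d\nu\le H(\nu\,|\,\sigma)+C_As^2$. Take $s=\min(1,H(\nu\,|\,\sigma)^{1/2})$.
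\end{proof}

\subsection{Local equilibria}

Assume \eqref{C} for the rest of this section and the next. Write $\Q_m$ for the set of $\mu\in\Q$ with $\int|\bm x|d\mu\le m$. Since $\int e^{|\bm x|}d\rho_*<\infty$, the entropy inequality shows that each sublevel set of $F$ lies in some $\Q_m$. Define the \emph{local equilibrium} of $\mu\in\Q$, and the entropy relative to it, by
\[
\Gamma\mu\propto e^{f_\mu},\qquad\D(\mu)=H(\mu\,|\,\Gamma\mu).
\]
Thus $\SS=\{\mu\in\Q:\D(\mu)=0\}$. The next lemma shows that $\Gamma\mu$ is a well defined element of $\Q$.

\begin{lemma}\label{le:local}
The following hold for $\mu\in\Q_m$, with constants depending on $f$ and $m$ but not on $\mu$.
\begin{enumerate}
\item For every $K>0$, we have $\bm x\cdot\nabla f_\mu(\bm x)\le C_K-K|\bm x|$ and $\Gamma\mu(\bm x)\le C_Ke^{-K|\bm x|}$. Also $|\nabla f_\mu|\le C\langle\bm x\rangle$ and $|\log\Gamma\mu|\le C\langle\bm x\rangle^2$.
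\item The measure $\Gamma\mu$ satisfies a Poincar\'e inequality with constant $C$.
\item For every $R\ge1$, we have $\D(\mu)\le CR^2\It(\mu)+C\int_{|\bm x|>R}|\bm x|^2d\mu+Ce^{-R}$.
\item If \eqref{D} holds, then $\D(\mu)\le C\It(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\begin{equation}\label{axis}
x^i\cdot\nabla_if_\mu(\bm x)\le x^i\cdot\nabla_if(x^i,\bm 0^{-i})+Lm|x^i|.
\end{equation}
Apply \eqref{C} at the point $(x^i,\bm0^{-i})$ and sum over $i$ to get the first bound. The bound on $\nabla f_\mu$ follows from Lemma \ref{le:basic}. Integrating along rays from $f_\mu(0)=0$ gives $-C\langle\bm x\rangle^2\le f_\mu\le C_K-K|\bm x|$, which implies the other claims.

(2) We use Lyapunov functions, as in \cite{BBCG,CGW}. Let $\nu=\Gamma\mu$. For a smooth vector field $\bm w$ and $\varphi\in C_c^\infty$, integration by parts and $2\varphi\nabla\varphi\cdot\bm w\le|\nabla\varphi|^2+\varphi^2|\bm w|^2$ give
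\begin{equation}\label{Lyap}
-\int\varphi^2\big(\mathrm{div}\,\bm w+\bm w\cdot\nabla f_\mu+|\bm w|^2\big)d\nu\le\int|\nabla\varphi|^2d\nu.
\end{equation}
Take $\bm w=\bm x/\langle\bm x\rangle$ and use (1) with $K=N+3$. For a fixed ball $B$, we get $\int\varphi^2d\nu\le\int|\nabla\varphi|^2d\nu+C\int_B\varphi^2d\nu$, and this extends to $\varphi\in H^1(\nu)$ by density. Subtract from $\varphi$ its Lebesgue average on $B$, and apply the Poincar\'e inequality on $B$, where $\nu$ is bounded above and below.

(3) Assume $\It(\mu)<\infty$. Let $h=d\mu/d\nu$ and $\varphi=\sqrt h-\int\sqrt h\,d\nu$, so that $4\int|\nabla\varphi|^2d\nu=\It(\mu)$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent_\nu(h)\le\Ent_\nu(\varphi^2)+2\int\varphi^2d\nu$. The Euclidean log-Sobolev inequality \cite[Section 6.2]{BGL} implies
\begin{equation}\label{Euclid}
\int\psi^2\log\frac{\psi^2}{\|\psi\|_2^2}\,d\bm x\le4\int|\nabla\psi|^2d\bm x,\qquad\psi\in H^1(\R^N).
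\end{equation}
Apply this to $\psi=\varphi\sqrt\nu$, and use the bounds in (1), to get
\begin{equation}\label{weighted}
\D(\mu)\le C\It(\mu)+C\int\langle\bm x\rangle^2\varphi^2d\nu.
\end{equation}
On $\{|\bm x|\le R\}$, bound the last integral by $CR^2\It(\mu)$ using (2). On the complement, use $\varphi^2\le2h+2$ and (1).

(4) Under \eqref{D}, inequality \eqref{axis} gives $\bm x\cdot\nabla f_\mu\le C-c_2|\bm x|^2/2$. Then \eqref{Lyap} with $\bm w=c_2\bm x/4$ yields $\int|\bm x|^2\varphi^2d\nu\le C\int(|\nabla\varphi|^2+\varphi^2)d\nu$. Combine this with (2) and \eqref{weighted}.
\end{proof}

If $\nu=\Gamma\sigma$ and $F(\mu)<\infty$, then $F(\mu)-F(\nu)-H(\mu\,|\,\nu)=\int(f_\sigma-f)\,d(\mu-\nu)$. Taking $\sigma=\mu$ or $\sigma=\mu_*\in\SS$, Lemma \ref{le:basic} gives
\begin{align}
|F(\mu)-F(\Gamma\mu)-\D(\mu)|&\le C\W_1^2(\mu,\Gamma\mu),\label{exp1}\\
|F(\mu)-F(\mu_*)-H(\mu\,|\,\mu_*)|&\le C\W_1^2(\mu,\mu_*).\label{exp2}
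\end{align}
We also note that replacing the single marginal $\mu^i$ by $(\Gamma\mu)^i$ decreases $F$ by exactly
\begin{equation}\label{onestep}
H(\mu^i\,|\,(\Gamma\mu)^i).
\end{equation}

\section{The {\L}ojasiewicz inequality for local equilibria}\label{se:Loj}

\subsection{An abstract inequality}

A map between real Banach spaces is \emph{analytic} if it is locally the sum of a norm-convergent power series. We use the analytic inverse function theorem \cite[Chapter 4]{BT} and the theorem of {\L}ojasiewicz \cite{Loj}. The latter says that if $g$ is analytic near $0\in\R^k$ and $\nabla g(0)=0$, then $|g-g(0)|\le C|\nabla g|^{2p}$ near $0$, for some $p\in(1/2,1]$.

\begin{lemma}\label{le:LS}
Let $E$ be a Banach space, and let $G:E\to\R$ and $M:E\to E$ be analytic near $0$. Assume that $M(0)=0$, that $\mathrm{Id}-M'(0)$ is compact, and that $\|G'(u)\|\le C\|M(u)\|$ near $0$. Then, for some $p\in(1/2,1]$,
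\[
|G(u)-G(0)|\le C\|M(u)\|^{2p}\qquad\text{near }0.
\]
If $M'(0)$ is injective, then one can take $p=1$, and $0$ is an isolated zero of $M$.
\end{lemma}

\begin{proof}
Since $M'(0)$ is Fredholm of index zero, there is a bounded finite-rank operator $P$ such that $M'(0)+P$ is invertible. Let $\Psi$ be the local analytic inverse of $M+P$. For small $u$, put $w=\Psi(Pu)$. As $u=\Psi(M(u)+Pu)$, we have $\|u-w\|\le C\|M(u)\|$. Hence $\|M\|\le C\|M(u)\|$ on the segment from $u$ to $w$, and therefore
\[
\|G'(w)\|\le C\|M(u)\|,\qquad|G(u)-G(w)|\le C\|M(u)\|^2.
\]
Let $g$ be the restriction of $G\circ\Psi$ to the finite-dimensional range of $P$. Then
\[
|G(w)-G(0)|=|g(Pu)-g(0)|\le C|\nabla g(Pu)|^{2p}\le C\|G'(w)\|^{2p}\le C\|M(u)\|^{2p}.
\]
If $M'(0)$ is injective, take $P=0$. Then $w=0$, and $M$ is locally invertible.
\end{proof}

\subsection{The local inequality}

\begin{proposition}\label{pr:local}
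Let $\mu_*\in\SS$. There exist $\delta,C>0$ and $p\in(1/2,1]$ such that
\[
|F(\mu)-F(\mu_*)|\le C\D(\mu)^p
\]
for all $\mu\in\Q$ with $\W_1(\mu,\mu_*)<\delta$ and $\D(\mu)\le1$. If $\mu_*$ is nondegenerate, then one can take $p=1$, and $\mu_*$ is isolated in $(\SS,\W_1)$.
\end{proposition}

\begin{proof}
Let $E$ be the Banach space of Lipschitz functions $u(\bm x)=\sum_iu^i(x^i)$ with $u^i(0)=0$, normed by the Lipschitz constant. For $u\in E$, define
\[
\mu_u=\frac{e^u\mu_*}{\int e^ud\mu_*}\in\Q,\qquad G(u)=F(\mu_u),\qquad M(u)=u-(f_{\mu_u}-f_{\mu_*}).
\]
We check the hypotheses of Lemma \ref{le:LS}. Clearly $M(0)=0$.

\emph{Analyticity.} Let $E_1=L^1(\langle\bm x\rangle^2d\bm x)$. We have $|u(\bm x)|\le\|u\||\bm x|$, and $\mu_*$ has exponential moments of all orders. Hence $\sum_ku^k\mu_*/k!$ is an everywhere convergent power series from $E$ to $E_1$. It follows that $u\mapsto\mu_u\in E_1$ is analytic, with derivative $v\mapsto(v-\int v\,d\mu_u)\mu_u$. In the formula
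\[
G(u)=\int u\,d\mu_u+\int\log\frac{\mu_*}{\rho_*}\,d\mu_u-\log\int e^ud\mu_*,
\]
the first term comes from a bounded bilinear form on $E\times E_1$, and the second from a bounded linear form on $E_1$. So $G$ is analytic. Next, define
\[
T\sigma(\bm x)=\sum_{i=1}^n\int\big[f(x^i,\bm y^{-i})-f(0,\bm y^{-i})-f(x^i,\bm0^{-i})+f(\bm 0)\big]\sigma(\bm y)\,d\bm y.
\]
The bracket is $L|\bm y|$-Lipschitz in $x^i$, so $T:E_1\to E$ is a bounded linear operator. Since $M(u)=u-T(\mu_u-\mu_*)$, the map $M$ is analytic.

\emph{Compactness.} We have $v-M'(0)v=T[(v-\int v\,d\mu_*)\mu_*]$. By Arzel\`a-Ascoli, a bounded sequence $v_k$ in $E$ has a pointwise convergent subsequence. Along it, $(v_k-\int v_k\,d\mu_*)\mu_*$ converges in $E_1$ by dominated convergence. Thus $\mathrm{Id}-M'(0)$ is compact. After centering each $v^i$, the equation $M'(0)v=0$ becomes \eqref{lin}. So $M'(0)$ is injective if $\mu_*$ is nondegenerate.

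\emph{The gradient.} For $v\in E$, independence gives $\Cov_{\mu_u}(f,v)=\Cov_{\mu_u}(f_{\mu_u},v)$. Therefore
\[
G'(u)v=\Cov_{\mu_u}(u+f_{\mu_*}-f,v)=\Cov_{\mu_u}(M(u),v),
\]
and $\|G'(u)\|\le\|M(u)\|\int|\bm x|^2d\mu_u\le C\|M(u)\|$ near $0$.

Now let $\mu$ be as in the statement, and set $u=f_\mu-f_{\mu_*}$. Then $\|u\|\le\sqrt nL\delta$ by Lemma \ref{le:basic}. Moreover $\mu_u=\Gamma\mu$ and $M(u)=f_\mu-f_{\Gamma\mu}$. Lemmas \ref{le:basic}, \ref{le:transport}, and \ref{le:local}(1) give
\[
\|M(u)\|\le C\W_1(\mu,\Gamma\mu)\le C\D(\mu)^{1/2}.
\]
For small $\delta$, Lemma \ref{le:LS} now yields $|F(\Gamma\mu)-F(\mu_*)|\le C\D(\mu)^p$, while \eqref{exp1} yields $|F(\mu)-F(\Gamma\mu)|\le C\D(\mu)$. This proves the inequality. Finally, if $\mu\in\SS$, then $M(u)=0$. In the nondegenerate case this forces $u=0$ and $\mu=\mu_*$.
\end{proof}

\subsection{The uniform inequality}

\begin{proposition}\label{pr:global}
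\begin{enumerate}
\item If $\mu_k\in\Q_m$ and $\D(\mu_k)\to0$, then a subsequence converges in $\W_1$ to some $\mu_*\in\SS$, and $F(\mu_k)\to F(\mu_*)$ along it.
\item The set $\Lambda$ is finite. There exists $p\in(1/2,1]$ such that, for every $m$, there are $\delta,C>0$ with
\[
\dist(F(\mu),\Lambda)\le C\D(\mu)^p\qquad\text{whenever }\mu\in\Q_m\text{ and }\D(\mu)\le\delta.
\]
One can take $p=1$ if every element of $\SS$ is nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{le:local}(1), a subsequence of $\Gamma\mu_k$ converges in $\W_2$ to some $\mu_*\in\Q$. By Lemma \ref{le:transport}, $\mu_k\to\mu_*$ in $\W_1$ along it. Then $f_{\mu_k}\to f_{\mu_*}$ pointwise, so $\Gamma\mu_k\to\Gamma\mu_*$ by dominated convergence. Hence $\mu_*\in\SS$, and Proposition \ref{pr:local} gives the convergence of $F$.

(2) For $\mu\in\SS$, integration by parts gives $\int\bm x\cdot\nabla f\,d\mu=\int\bm x\cdot\nabla f_\mu\,d\mu=-N$. Since $\bm x\cdot\nabla f\le C-|\bm x|$, the set $\SS$ lies in some $\Q_m$. By (1) it is $\W_1$-compact. Cover it by finitely many of the open balls of Proposition \ref{pr:local}, and let $p$ be the smallest of their exponents. In each ball $F$ is constant on $\SS$, so $\Lambda$ is finite. By (1), every $\mu\in\Q_m$ with small enough $\D(\mu)$ lies in one of these balls.
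\end{proof}

\section{Proofs in the dissipative case}\label{se:rates}

\subsection{Proof of Theorem \ref{th:rates}}

If $\It(\mu)<\infty$, then integration by parts and \eqref{D} give
\[
\int\bm x\cdot(\nabla\log\mu-\nabla f_\mu)\,d\mu=-N-\int\bm x\cdot\nabla f\,d\mu\ge c_2\int|\bm x|^2d\mu-c_1-N.
\]
By Cauchy-Schwarz, $\int|\bm x|^2d\mu\le C(1+\It(\mu))$. Then \eqref{Euclid} with $\psi=\sqrt\mu$ gives $F(\mu)\le C(1+\It(\mu))$. Note that $\Lambda$ is nonempty, by Lemma \ref{le:local}(4) and Proposition \ref{pr:global}(1), because \eqref{diss} shows that $\It$ takes arbitrarily small values. Hence \eqref{PLI} holds when $\It(\mu)$ exceeds any fixed positive number. For small $\It(\mu)$, it follows from the moment bound, Lemma \ref{le:local}(4), and Proposition \ref{pr:global}(2).

For the rates we may assume $p<1$. By \eqref{diss}, $F(\mu_t)$ decreases to a limit $\ell$, and $\liminf_t\It(\mu_t)=0$. So $\ell\in\Lambda$. As $\Lambda$ is finite, $e(t)=F(\mu_t)-\ell$ satisfies $e(t)\le C\It(\mu_t)^p$ for large $t$. If $e$ vanishes at a finite time, then the trajectory is constant afterwards. Otherwise,
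\[
e'\le-ce^{1/p},\qquad\It(\mu_t)^{1/2}\le-Ce'(t)\,e(t)^{-1/(2p)}.
\]
Set $\gamma=(2p-1)/(2-2p)$. Integrating these inequalities gives
\[
e(t)=O(t^{-1-2\gamma}),\qquad\int_t^\infty\It(\mu_s)^{1/2}ds\le Ce(t)^{1-1/(2p)}=O(t^{-\gamma}).
\]
By \eqref{diss}, $\mu_t$ converges in $\W_2$ at rate $t^{-\gamma}$. Along times for which $\It(\mu_t)\to0$, Proposition \ref{pr:global}(1) shows that the limit $\mu_*$ belongs to $\SS$ and that $F(\mu_*)=\ell$. The bound on $H(\mu_t\,|\,\mu_*)$ follows from \eqref{exp2}.

If $\mu_*$ is nondegenerate, then Proposition \ref{pr:local} and Lemma \ref{le:local}(4) give $e(t)\le C\It(\mu_t)$ for large $t$. The same computation with $p=1$ yields exponential decay. \qed

\begin{remark}\label{re:torus}
Theorem \ref{th:rates} also holds on the flat torus, for any $f$ with Lipschitz gradient, and the proof only simplifies. All moment bounds are trivial. The densities $\Gamma\mu$ are uniformly bounded above and below, so $\D\le C\It$ by the Holley-Stroock lemma, and $F\le\D+C$. Lemma \ref{le:basic}, Section \ref{se:Loj}, and the integration above then apply with $|\cdot|$ read as geodesic distance, the compactness of $\SS$ following directly from Proposition \ref{pr:global}(1).
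\end{remark}

\subsection{Proof of Corollary \ref{co:concave}}

Fix $\mu_*\in\SS$. We first show that it is nondegenerate. For $v=\sum_iv^i(x^i)$ with centered $v^i\in L^2(\mu_*^i)$, set
\[
Q(v)=\int v^2d\mu_*-\sum_{i\ne j}\int fv^iv^j\,d\mu_*.
\]
This quadratic form is continuous, since $f\in L^2(\mu_*)$ and the coordinates are independent. It vanishes on solutions of \eqref{lin}. It therefore suffices to prove $\int v^2d\mu_*\le CQ(v)$ on a dense set.

Let $\mathcal L=\Delta+\nabla f_{\mu_*}\cdot\nabla$, and take $v=-\mathcal L\phi$ with $\phi=\sum_i\phi^i(x^i)$ and $\phi^i\in C_c^\infty(\R^d)$. Such $v$ are dense (compare \cite{CFM}). Indeed, suppose $g\in L^2(\mu^i_*)$ is orthogonal to all $\mathcal L\phi^i$. Then $g\in H^1_{\mathrm{loc}}$ by elliptic regularity, and $\mathcal Lg=0$. Hence $\int\chi^2|\nabla g|^2d\mu_*^i\le4\int g^2|\nabla\chi|^2d\mu_*^i$ for all cutoffs $\chi$, so $g$ is constant.

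Put $A=-\nabla^2f$, so that $0\le A\le L$. Bochner's formula and integration by parts give
\[
\int v^2d\mu_*=\int\Big(\|\nabla^2\phi\|_{\mathrm{Frob}}^2+\sum_i\nabla\phi^i\cdot A_{ii}\nabla\phi^i\Big)d\mu_*,\qquad\int fv^iv^jd\mu_*=-\int\nabla\phi^i\cdot A_{ij}\nabla\phi^jd\mu_*
\]
for $i\neq j$. Thus $Q(v)=\int(\|\nabla^2\phi\|_{\mathrm{Frob}}^2+\nabla\phi\cdot A\nabla\phi)\,d\mu_*$. With $\bm z=\int\nabla\phi\,d\mu_*$, Lemma \ref{le:local}(2) yields $\int|\nabla\phi-\bm z|^2d\mu_*\le CQ(v)$. It follows that $\int\bm z\cdot A\bm z\,d\mu_*\le CQ(v)$. The matrix $\int A\,d\mu_*$ is positive definite, since otherwise $f$ would be affine along a line, contrary to \eqref{D}. Hence $\int|\nabla\phi|^2d\mu_*\le CQ(v)$, and finally $\int v^2d\mu_*\le CQ(v)$.

Next, let $\mu\in\Q$, and let $\bm T$ be the optimal transport map from $\mu_*$ to $\mu$. It acts blockwise. Since $F$ is geodesically convex \cite[Sections 9.4 and 10.4]{AGS},
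\[
F(\mu)\ge F(\mu_*)+\int(\nabla\log\mu_*-\nabla f)\cdot(\bm T-\mathrm{Id})\,d\mu_*=F(\mu_*).
\]
So every element of $\SS$ is a minimizer, and the converse holds by \eqref{onestep}. The geodesic between two minimizers stays in $\Q$ and consists of minimizers. Since the points of $\SS$ are isolated by Proposition \ref{pr:local}, there is only one. Now apply Theorem \ref{th:rates} with $p=1$. \qed

\subsection{Proof of Proposition \ref{pr:slow}}

Let $Z$ be a standard Gaussian variable. Let $\xi$ be independent of $Z$, with law given by the $k$-point Gauss-Hermite quadrature rule for $Z$. The moments of $\xi$ and $Z$ agree up to order $2k-1$. By the quadrature error formula, $\E g(Z)>\E g(\xi)$ for polynomials or exponentials $g$ with $g^{(2k)}>0$. Let $\lambda$ be the density of $(\xi+Z)/\sqrt2$, and set
\[
f(x,y)=-x^2/2+xy+\log\lambda(y).
\]
The function $\log\lambda(y)+y^2$ has bounded first and second derivatives. So $\nabla f$ is Lipschitz and \eqref{D} holds. Define
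\[
\Psi(r)=\frac{r^2}2-\log\int e^{ry}\lambda(y)\,dy=\log\frac{\E e^{rZ/\sqrt2}}{\E e^{r\xi/\sqrt2}}.
\]
This function is analytic, positive for $r\ne0$, tends to infinity with $|r|$, and is $O(r^{2k})$ at $0$. Let $\lambda_r\propto e^{ry}\lambda$ and $\sigma_r=\mathcal N(r,1)\otimes\lambda_r$. If $\mu\in\Q$ and $r$ is the mean of $\mu^1$, then
\[
F(\mu)=F(\sigma_0)+\Psi(r)+H(\mu\,|\,\sigma_r).
\]
Also $\SS=\{\sigma_r:\Psi'(r)=0\}$. Choose $r_0>0$ so small that $0$ is the only critical point of $\Psi$ in $\{\Psi\le\Psi(r_0)\}$. The trajectory from $\mu_0=\sigma_{r_0}$ then converges to $\sigma_0$.

Let $m_r(t)$ be the mean of the first coordinate along the trajectory from $\sigma_r$, and let $Y^r_t$ be the second coordinate. They satisfy
\[
m_r'=-m_r+\E Y^r_t,\qquad dY^r_t=\big(m_r+(\log\lambda)'(Y^r_t)\big)dt+\sqrt2\,dB_t.
\]
For $0<r\le r_0$, couple $Y^r_0\le Y^{r_0}_0$ and use the same Brownian motion. Gr\"onwall's inequality, applied to $(m_r-m_{r_0})_++\E(Y^r_t-Y^{r_0}_t)_+$, shows that $m_r\le m_{r_0}$ at all times. By \eqref{diss} and Cauchy-Schwarz, $|m_r(t)-r|\le(t\Psi(r))^{1/2}\le C\sqrt t\,r^k$. Taking $r=ct^{-1/(2k-2)}$ with $c$ small, we find $\W_2(\mu_t,\sigma_0)\ge m_{r_0}(t)\ge m_r(t)\ge r/2$. \qed

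\section{Proof of Theorem \ref{th:main}}\label{se:main}

The finiteness of $\Lambda$ is part of Proposition \ref{pr:global}. The argument of Section \ref{se:rates} is not available under \eqref{C}, because $\Gamma\mu$ need not satisfy a log-Sobolev inequality and $\mu_t$ may have heavy tails. We will instead run the {\L}ojasiewicz argument on a companion flow with light tails.

After a shift of time, we may assume $F(\mu_0)<\infty$. Then all $\mu_t$ lie in a single $\Q_m$. Regard $\bm b_t=\nabla f_{\mu_t}$ as a given drift, and let $P_{s,t}$ be the transition kernels of the corresponding linear diffusion. Thus $\mu_t=\mu_0P_{0,t}$. The companion flow is
\[
\nu_t=\nu_0P_{0,t}\in\Q,\qquad\nu_0=\mathcal N(0,\mathrm{Id}).
\]

\subsection{The companion flow is close}

Let $\V(\bm x)=e^{\langle\bm x\rangle}$. Lemma \ref{le:local}(1) with $K=N+3$ gives $\Delta\V+\bm b_t\cdot\nabla\V\le C_0-\V$, so that
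\begin{equation}\label{drift}
P_{s,t}\V\le e^{-(t-s)}\V+C_0.
\end{equation}
In particular,
\begin{equation}\label{tails}
\sup_t\int e^{|\bm x|}d\nu_t<\infty,\qquad\sup_t\E\exp\big((|\bm X_t|-|\bm X_0|)_+\big)<\infty.
\end{equation}
The second bound shows that $(|\bm X_t|^2)_{t\ge0}$ is uniformly integrable, and that a finite moment of order $r$ stays bounded in time.

\begin{lemma}\label{le:Harris}
There is a bounded, nonincreasing, integrable function $g$ on $[0,\infty)$ such that
\[
\W_1(\mu_t,\nu_t)+\|\nabla f_{\mu_t}-\nabla f_{\nu_t}\|_\infty\le g(t).
\]
If $\mu_0$ has a finite moment of order $r>2$, then $g(t)=O(t^{1-r})$.
\end{lemma}

\begin{proof}
We follow the proof of Harris' theorem in \cite{HM}. Add $(s+1-t)(\bm y-\bm x)$ to the diffusion started from $\bm x$ at time $s$. The new process starts from $\bm y$ and has the same position at time $s+1$. Girsanov's theorem therefore gives
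\[
H\big(P_{s,s+1}(\bm x,\cdot)\,|\,P_{s,s+1}(\bm y,\cdot)\big)\le\tfrac14(1+L)^2|\bm x-\bm y|^2.
\]
Two laws with relative entropy $H$ can be coupled so as to agree with probability at least $e^{-H}/2$, by the Bretagnolle-Huber inequality. Put $\theta=e^{-1}$, $R=4C_0/(1-\theta)$, and $S=\V(\bm x)+\V(\bm y)$. When $S\le R$, a maximal coupling of the two kernels thus succeeds with probability at least some $\alpha>0$, uniformly in $s$.

Let $\beta=\alpha/(2C_0)$, and consider the cost $\varrho(\bm x,\bm y)=1_{\{\bm x\ne\bm y\}}(2+\beta S)$. By \eqref{drift}, the expected cost after one maximally coupled step is at most
\[
2-\alpha+\beta\theta S\quad\text{if }S\le R,\qquad\qquad2+\beta\tfrac{1+\theta}2S\quad\text{if }S>R.
\]
In both cases the cost contracts by a fixed factor less than one. We iterate, using \eqref{drift} for the last fraction of a step, and note that $|\bm x-\bm y|\le C\varrho(\bm x,\bm y)$. For some $a>0$, this gives
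\[
\W_1\big(P_{0,t}(\bm x,\cdot),P_{0,t}(0,\cdot)\big)\le Ce^{|\bm x|-at}.
\]
By \eqref{drift} and Jensen's inequality, the left side is also at most $C(1+|\bm x|)$. In view of Lemma \ref{le:basic}, we may take
\[
g(t)=C\int\min\big\{1+|\bm x|,\,e^{|\bm x|-at}\big\}\,(\mu_0+\nu_0)(d\bm x).
\]
The time integral of the minimum is at most $C\langle\bm x\rangle^2$, so $g$ is integrable. For the last claim, bound the minimum by $e^{-at/2}+(1+|\bm x|)1_{\{|\bm x|>at/2\}}$.
\end{proof}

\subsection{The companion flow has finite length}

Let $J(t)=\It(\nu_t)$ and $G(t)=\frac12\int_t^\infty g^2$. The velocity of $\nu_t$ in \eqref{chain} is
\[
\bm v_t=-(\nabla\log\nu_t-\nabla f_{\nu_t})+(\nabla f_{\mu_t}-\nabla f_{\nu_t}).
\]
Therefore
\begin{equation}\label{pert}
\frac d{dt}F(\nu_t)\le-\frac12J+\frac12g^2,\qquad\|\bm v_t\|_{L^2(\nu_t)}\le\sqrt J+g.
\end{equation}
So $F(\nu_t)+G(t)$ decreases to a limit $\ell\ge0$. The function $e(t)=F(\nu_t)+G(t)-\ell$ is nonnegative and satisfies $e'\le-J/2$. In particular, $J$ is integrable.

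Apply Lemma \ref{le:local}(3) with $R=1+2\log(1/J)$. Thanks to \eqref{tails}, this gives
\begin{equation}\label{weakLSI}
\D(\nu_t)\le CJ\big(1+\log(1/J)\big)^2\qquad\text{when }J=J(t)\le1,
\end{equation}
the right side being zero if $J=0$. Fix $p'\in(1/2,p)$, with $p$ as in Proposition \ref{pr:global}. That proposition yields $\dist(F(\nu_t),\Lambda)\le CJ^{p'}$ when $J$ is small. The same bound holds when $J$ is not small, because $F(\nu_t)$ is bounded. Since $\liminf J=0$ and $\Lambda$ is finite, we conclude that $\ell\in\Lambda$ and that
\begin{equation}\label{eJ}
e(t)\le CJ(t)^{p'}+G(t)\qquad\text{for large }t.
\end{equation}

Let $q=p'/(1-p')>1$. We claim that, for large $T$,
\begin{equation}\label{dichotomy}
e(2T)\le2G(T)+CT^{-q}.
\end{equation}
Indeed, suppose $e(2T)>2G(T)$. By monotonicity, $e>2G$ on $[T,2T]$. There \eqref{eJ} gives $e'\le-ce^{1/p'}$, and integration gives $e(2T)\le CT^{-q}$.

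By Cauchy-Schwarz and \eqref{dichotomy},
\begin{equation}\label{block}
\int_{2T}^{4T}\sqrt J\,dt\le2\sqrt{Te(2T)}\le C\sqrt{TG(T)}+CT^{(1-q)/2}.
\end{equation}
The right side is summable over $T=2^k$. For the first term, the monotonicity of $g$ gives $G(2^k)\le\sum_{j\ge k}2^jg(2^j)^2$, and so
\[
\sum_{k\ge0}\sqrt{2^kG(2^k)}\le\sum_{j\ge0}\sum_{k\le j}2^{(k+j)/2}g(2^j)\le C\sum_{j\ge0}2^jg(2^j)\le C\int_0^\infty g<\infty.
\]
Thus $\sqrt J+g$ is integrable. By \eqref{chain} and \eqref{pert}, $\nu_t$ converges in $\W_2$ to some $\mu_*$. By \eqref{weakLSI} and Proposition \ref{pr:global}(1), $\mu_*\in\SS$.

\subsection{Conclusion}

Lemma \ref{le:Harris} now gives $\W_1(\mu_t,\mu_*)\to0$. Uniform integrability of $|\bm X_t|^2$ upgrades this to $\W_2$. By \eqref{diss}, there are times $t_k\to\infty$ with $\It(\mu_{t_k})\to0$. Lemma \ref{le:local}(3) and uniform integrability show that $\D(\mu_{t_k})\to0$. Hence $F(\mu_{t_k})\to F(\mu_*)$ by Proposition \ref{pr:local}, and $F(\mu_t)\to F(\mu_*)$ by monotonicity. Then \eqref{exp2} gives $H(\mu_t\,|\,\mu_*)\to0$.

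Finally, suppose $\mu_0$ has a finite moment of order $r>2$. Then $\int_T^\infty g$ and the right side of \eqref{block} are $O(T^{2-r}+T^{(1-q)/2})$. So $\W_1(\mu_t,\mu_*)$ decays polynomially. H\"older's inequality and the uniform bound on moments of order $r$ give a polynomial rate in $\W_2$. \qed

\section{Proof of Theorem \ref{th:counter}}\label{se:counter}

It suffices to treat $K=1$, because replacing $f$ by $f(K\,\cdot)$ replaces $\bm X_t$ by $K^{-1}\bm X_{K^2t}$. We use five blocks, $x,y_1,y_2\in\R$ and $z_1,z_2\in\R^2$. To make all blocks two-dimensional, append to each scalar block a decoupled coordinate with a standard Gaussian potential and initial law. These extra coordinates are stationary, and we ignore them.

The pair $(z_1,z_2)$ will break a rotational symmetry. The variable $x$ will create traps for $y_1$ and $y_2$, and the trapped mass will exert a torque on $z_1$.

\subsection{The construction}

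Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $R_1$ be large, and set
\[
R_{k+1}=\exp(R_k^9),\qquad m_k=R_k^{-3}.
\]
Let $e_k=(1,0)$ for odd $k$ and $e_k=(0,1)$ for even $k$. Define
\begin{gather*}
c(y)=\sum_kR_k^2\,\chi(|y|/R_k),\qquad\eta_k(y)=\mathrm{sgn}(y)\,\chi(|y|/R_k)\big(1-\chi(|y|/R_k^4)\big),\\
\eta=\sum_k\eta_k,\qquad\zeta=\sum_k\eta_ke_k,\qquad\psi(z)=z/\langle z\rangle.
\end{gather*}
The function $c$ is even, vanishes near $0$, and is nondecreasing in $|y|$. It satisfies $0\le c\le2y^2$, $|c'|\le C|y|$, and $|c''|\le C$. The $\eta_k$ are odd and have disjoint supports. The functions $\eta,\zeta,\psi$ and their first derivatives are bounded in norm by $1$, and their second derivatives are bounded. With $\epsilon=1/100$, and with constants $\beta$ and $M$ to be chosen, let
\begin{align*}
-f={}&\frac12(x-M)^2+\sum_{j=1}^2\Big[3\langle y_j\rangle+c(y_j)\Big(2+\tanh\frac x{|y_j|}\Big)+\frac12|z_j|^2\Big]\\
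&-\beta\,\psi(z_1)\cdot\psi(z_2)-\epsilon\,\eta(y_1)\,\zeta(y_2)\cdot\psi(z_1).
\end{align*}
The derivatives of $\tanh(x/|y|)$ of order $l=1,2$ are $O(|y|^{-l})$, uniformly in $x$. So $f$ is smooth with bounded Hessian. Since $\tanh(x/|y|)$ is homogeneous of degree zero,
\[
(x\partial_x+y\partial_y)\big[c(y)(2+\tanh(x/|y|))\big]=yc'(y)\big(2+\tanh(x/|y|)\big)\ge0.
\]
Inspecting the remaining terms, we obtain $\bm x\cdot\nabla f\le c_1-|\bm x|$.

Write the process as $(X,Y_1,Y_2,Z_1,Z_2)$. Initially, let $X\sim\mathcal N(M,1)$ and $Z_j\sim\mathcal N(e_1,\mathrm{Id})$. Let the law of each $Y_j$ put mass $m_k$ uniformly on $[3R_k,3R_k+1]$ for each $k$, and the remaining mass uniformly on $[0,1]$. Its density is at most $1$, and its second moment is bounded by an absolute constant. We will track
\[
a_t=\E\,\eta(Y_{1,t}),\qquad q_t=\E\,\zeta(Y_{2,t}),\qquad w_t=\E\,\psi(Z_{1,t}).
\]

\subsection{Energy bounds}

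Let $\pi$ be the product measure under which $x\sim\mathcal N(M,1)$, each $y_j$ has density proportional to $e^{-3\langle y\rangle}$, and each $z_j$ is standard Gaussian. Up to an additive constant, $F(\mu_t)$ equals
\[
\mathcal E_t=H(\mu_t\,|\,\pi)+\sum_j\E\Big[c(Y_{j,t})\Big(2+\tanh\frac{X_t}{|Y_{j,t}|}\Big)\Big]-\beta\,w_t\cdot\E\psi(Z_{2,t})-\epsilon\,a_t\,q_t\cdot w_t.
\]
We have $\mathcal E_0\le C_0-\beta|w_0|^2$, where $C_0$ and $|w_0|>0$ are absolute constants. Fix $\beta$ so that $\mathcal E_0\le-2$. By \eqref{diss}, $-2\ge\mathcal E_t\ge H(\mu_t\,|\,\pi)-\beta|w_t|-1$. Hence $H(\mu_t\,|\,\pi)\le\beta$. Using also the entropy inequality, we get for all $t$
\begin{equation}\label{apriori}
|w_t|\ge1/\beta,\qquad\E\Big[(X_t-M)^2+\sum_j\big(|Y_{j,t}|+|Z_{j,t}|^2\big)\Big]\le C_1,
\end{equation}
where $C_1$ does not depend on $M$ or $R_1$. Now fix $M=\sqrt{C_1}+46$, and then take $R_1$ large.

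Let $T_k=R_k^{20}$. Since $\int_0^\infty\It(\mu_t)dt<\infty$, we can choose $t_k\in[T_k/2,T_k]$ with
\begin{equation}\label{goodtime}
\It(\mu_{t_k})^{1/2}\le CR_k^{-10}.
\end{equation}

\subsection{The traps}

The drifts of $Y_1$ and $Y_2$ are
\[
b_t(y)+\epsilon\,\eta'(y)\,q_t\cdot w_t\qquad\text{and}\qquad b_t(y)+\epsilon\,a_t\,\zeta'(y)\cdot w_t.
\]
Here $b_t$ is odd, and for $y>0$
\[
b_t(y)=-\frac{3y}{\langle y\rangle}-c'(y)\,\E\Big[2+\tanh\frac{X_t}y\Big]+\frac{c(y)}{y^2}\,\E\Big[X_t\,\mathrm{sech}^2\frac{X_t}y\Big].
\]
Both drifts are bounded by $C\langle y\rangle$, uniformly in $t$.

On $[2R_k,3R_k]$ we have $c'=0$ and $c/y^2\ge1/9$. As $1-\mathrm{sech}^2s\le|s|$, the last expectation is at least $\E X_t-\E X_t^2/y\ge45$. So both drifts are at least $1$ on this interval. On $[R_k/2,R_k]$ we have $c'=0$ and $c/y^2\le8R_{k-1}^2/R_k^2$, with $R_0=0$. So both drifts are at most $-1$ there, and at least $1$ on $[-R_k,-R_k/2]$.

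We use the following barrier estimate. Suppose that the drift is at least $1$ on $[A,A+l]$, where $l\ge2$, and that the process starts in $[A+l,\infty)$. Then it reaches $A$ by time $T$ with probability at most $CTe^{-l}$. To see this, let $h(y)=e^{A-y}(1-\chi(y-A-l+2))$. This function is nonincreasing, equals $1$ at $A$, vanishes on $[A+l,\infty)$, and satisfies $h''+h'\le Ce^{-l}$. Apply It\^o's formula to $h$ up to the hitting time of $A$.

Consequently, outside an event of probability $O(T_ke^{-R_k/2})=o(m_k)$, two things hold up to time $T_k$. If $Y_j$ starts in $[0,R_k/2]$, then it stays in $(-R_k,R_k)$. If it starts in $[3R_k,3R_k+1]$, then it stays above $2R_k$. The other starting points have total mass $\sum_{l>k}m_l=o(m_k)$. Moreover, $\PP(|Y_{j,t}|>R_k^4)\le C_1R_k^{-4}=o(m_k)$ by \eqref{apriori}. Since $\eta_k=1$ on $[2R_k,R_k^4]$, we obtain
\begin{equation}\label{outer}
\E\sum_{l\ge k}\eta_l(Y_{1,t_k})=m_k+o(m_k),\qquad\E\sum_{l\ge k}\eta_l(Y_{2,t_k})e_l=m_ke_k+o(m_k).
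\end{equation}

\subsection{The earlier traps have equilibrated}

We now work at time $t_k$ and drop it from the notation. Let $\rho$ be the density of $Y_1$, and let $B$ be the primitive of its drift with $B(0)=0$. Then $\rho'=(B'+\xi)\rho$, where $\int|\xi|\rho\le\It(\mu_{t_k})^{1/2}$. For $|y|\le2R_{k-1}^4$ we have $|B(y)|\le CR_{k-1}^8\le\frac12\log R_k$ when $k$ is large. Integrating $(\rho e^{-B})'=\xi\rho e^{-B}$ from $-y$ to $y$ and using \eqref{goodtime}, we get
\[
\big|\rho(y)-e^{B(y)-B(-y)}\rho(-y)\big|\le CR_k^{-9}.
\]
Because $b_t$ is odd, $|B(y)-B(-y)|=2\epsilon|\eta(y)\,q\cdot w|\le2\epsilon|q|$. Hence
\[
\int_0^{2R_{k-1}^4}|\rho(y)-\rho(-y)|\,dy\le4\epsilon|q|+o(m_k).
\]
The left side bounds $|\E\sum_{l<k}\eta_l(Y_1)|$, since the $\eta_l$ are odd. The same argument applies to $Y_2$, with $|a|$ in place of $|q|$. Together with \eqref{outer}, this gives
\[
|a-m_k|\le4\epsilon|q|+o(m_k),\qquad|q-m_ke_k|\le4\epsilon|a|+o(m_k).
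\]
As $\epsilon=1/100$, it follows for large $k$ that
\begin{equation}\label{field}
|a_{t_k}-m_k|+|q_{t_k}-m_ke_k|\le m_k/10.
\end{equation}

\subsection{The torque}

Let $z^\perp$ be the rotation of $z\in\R^2$ by a right angle. Only the last term of $f$ changes when $z_1$ and $z_2$ are rotated together, so
\[
\sum_jz_j^\perp\cdot\nabla_{z_j}f=\epsilon\,\eta(y_1)\,\zeta(y_2)\cdot\psi(z_1)^\perp.
\]
The vector field $z^\perp$ is divergence free. Hence, with $\mu=\mu_{t_k}$,
\[
\sum_j\int z_j^\perp\cdot(\nabla_{z_j}f_\mu-\nabla_{z_j}\log\mu)\,d\mu=\epsilon\,a\,q\cdot w^\perp.
\]
By Cauchy-Schwarz, \eqref{apriori}, and \eqref{goodtime}, the left side is $O(R_k^{-10})=o(m_k^2)$. With \eqref{field}, we deduce
\[
|e_k\cdot w_{t_k}^\perp|\le|w_{t_k}|/10+o(1).
\]
If $\mu_t$ had a weak limit, then $w_t$ would converge to some $w_\infty$, which is nonzero by \eqref{apriori}. Letting $k\to\infty$ along odd and even values, both coordinates of $w_\infty^\perp$ would be at most $|w_\infty|/10$ in absolute value. This is impossible. \qed

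\section{Proof of Theorem \ref{th:CAVI}}\label{se:CAVI}

By Lemma \ref{le:local}(1), the iterates belong to $\Q$ and $F(\mu_1)<\infty$. By \eqref{onestep}, for $k\ge1$,
\[
\delta_k:=F(\mu_k)-F(\mu_{k+1})=H(\mu_k\,|\,\mu_{k+1}),
\]
and $\sum_k\delta_k<\infty$. From the first sweep on, all iterates, including those in the middle of a sweep, lie in a sublevel set of $F$ and hence in some $\Q_m$. So the $\mu_k$ have uniformly bounded exponential moments, and Lemma \ref{le:transport} gives
\begin{equation}\label{step}
\W_1(\mu_k,\mu_{k+1})\le C\delta_k^{1/2}.
\end{equation}

Each $\mu^i_{k+1}$ is a marginal of $\Gamma\sigma$, where $\sigma$ is an intermediate iterate with $\W_1(\sigma,\mu_{k+1})\le C\delta_k^{1/2}$. By Lemma \ref{le:basic}, the function $h=\log(\mu_{k+1}/\Gamma\mu_{k+1})$ is therefore $C\delta_k^{1/2}$-Lipschitz. Since $\int h\,d\Gamma\mu_{k+1}\le0$,
\[
\D(\mu_{k+1})\le\int h\,d(\mu_{k+1}-\Gamma\mu_{k+1})\le C\delta_k^{1/2}\,\W_1(\mu_{k+1},\Gamma\mu_{k+1}).
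\]
The last distance is bounded, so $\D(\mu_{k+1})$ is bounded. Lemma \ref{le:transport} then bounds that distance by $C\D(\mu_{k+1})^{1/2}$. Thus $\D(\mu_{k+1})\le C\delta_k$.

Let $\ell=\lim_kF(\mu_k)$ and $e_k=F(\mu_k)-\ell$. Proposition \ref{pr:global} shows that $\ell\in\Lambda$ and that $e_{k+1}\le C\delta_k^p$ for large $k$, where we may assume $1/2<p<1$. Summing over $k\le j<2k$ gives $ke_{2k}^{1/p}\le C\sum_j\delta_j\le Ce_k$. With $q=p/(1-p)>1$, this reads
\[
(2k)^qe_{2k}\le C(k^qe_k)^p.
\]
Hence $k^qe_k$ is bounded along powers of $2$, and $e_k=O(k^{-q})$ by monotonicity. It follows that
\[
\sum_{k\le j<2k}\delta_j^{1/2}\le(ke_k)^{1/2}=O(k^{(1-q)/2}).
\]
By \eqref{step}, $\mu_k$ converges in $\W_1$ at a polynomial rate. By Proposition \ref{pr:global}(1), the limit $\mu_*$ lies in $\SS$ and $F(\mu_*)=\ell$. The rate in relative entropy follows from \eqref{exp2}, and the rate in $\W_2$ follows from the moment bounds and H\"older's inequality. \qed

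\end{document}
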